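\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{equation}{section}

\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cz}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Modular functions and Class Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
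Let $f$ be a $\Gamma_0(n)$-modular function with rational $q$-expansion,
of degree $d$ and with $m$ poles outside the cusps. We determine the class
field generated by the value of $f$ at every CM point whose class number
exceeds a constant times $((d-1)(m+1))^{1+\eps}$. For a principal modulus
no point is excluded. For functions holomorphic on the upper half plane
the exponent is optimal.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

\noindent
A CM point is a point $\tau$ of the upper half plane $\fh$ that is a zero
of a primitive polynomial $aX^2+bX+c\in\Z[X]$ with $a>0$. We call
$D=b^2-4ac$ its discriminant and put $K=\Q(\tau)$. For $n\ge1$, the image
of $\tau$ in $Y_0(n)=\Gamma_0(n)\backslash\fh$ corresponds to the
homothety class of the pair of lattices
\begin{equation}
\label{pair}
[\tau,1]\supset[n\tau,1].
\end{equation}
The first lattice has multiplier ring $\Z[a\tau]$, and an integer multiple
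$ka\tau$ preserves the second exactly when $n\mid ka$. The multiplier ring
of the pair is therefore the order
\[
\co_\tau=\Z[\mathrm{lcm}(a,n)\tau].
\]
Let $C(\co_\tau)$ be its class group, $h_\tau$ its class number and
$H_\tau$ its ring class field. For an invertible $\co_\tau$-ideal $\fa$,
let $\sigma_\fa\in\mathrm{Gal}(H_\tau/K)$ be its Artin symbol, and let
$\fa*\tau\in Y_0(n)$ be the point obtained on multiplying \eqref{pair}
by~$\fa^{-1}$.

Let $f$ be a nonconstant $\Gamma_0(n)$-modular function with rational
$q$-expansion. Cox, McKay and Stevenhagen \cite{cms} considered the points
$\tau$ fixed by an element of order 2 of the Fricke group
$\Gamma_0(n)^\dagger$ outside $\Gamma_0(n)$. They showed that $f(\tau)$
lies in $H_\tau$ and found its conjugates. They deduced that it generates
$H_\tau$ over $K$ if $f$ is a principal modulus for $\Gamma_0(n)$ or
$\Gamma_0(n)^\dagger$. Our aim is to determine $K(f(\tau))$ for arbitrary
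CM points and arbitrary $f$, in any genus.

The answer involves the invariance group
\[
G=\{\beta\in\PSL_2(\R): f\circ\beta=f\}.
\]
This is a discrete group containing $\Gamma_0(n)$. Its covolume is at
least $\pi/21$, like that of any Fuchsian group, so $[G:\Gamma_0(n)]$ is
bounded in terms of~$n$. Being commensurable with $\PSL_2(\Z)$, it is
represented by matrices in $\GL_2^+(\Q)$. Let $d$ be the degree of $f$ on
the compact curve $G\backslash\fh^*$, and let $m\le d$ be the number of
its poles on $G\backslash\fh$, counted with multiplicity. Thus $d=1$ says
that $f$ is a principal modulus, and $m=0$ says that $f$ is holomorphic
on $\fh$. The set
\[
S_\tau=\{[\fa]\in C(\co_\tau): \fa*\tau\in G\tau\}
\]
is a subgroup of $C(\co_\tau)$, as we will see, and it depends on $f$ only
through~$G$.

Our main result says that $f$ generates the class field that a principal
modulus for $G$ would generate, as soon as the class number is a little
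larger than $d(m+1)$. The size of the coefficients of $f$ plays no role.

\begin{thm}
\label{mainthm}
Fix $n\ge1$ and $\eps>0$. There is a constant $\kappa=\kappa(n,\eps)$ such
that the following holds for every $f$ as above and every CM point $\tau$
at which $f$ is finite.
\begin{enumerate}
\item We have $f(\tau)\in H_\tau$, and
$\sigma_\fa(f(\tau))=f(\fa*\tau)$ for all $\fa$.
\end{enumerate}
If moreover
\begin{equation}
\label{threshold}
h_\tau>\kappa\,\big((d-1)(m+1)\big)^{1+\eps},
\end{equation}
then:
\begin{enumerate}
\setcounter{enumi}{1}
\item $K(f(\tau))$ is the subfield of $H_\tau$ fixed by $S_\tau$.
\item $\Q(f(\tau))$ contains the value at $\tau$ of every $G$-modular
function with rational $q$-expansion that is finite at $\tau$.
\end{enumerate}
\end{thm}
\noindent
Part (1) is a standard consequence of Shimura reciprocity, and the new
statements are (2) and (3). For a principal modulus \eqref{threshold}
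always holds. For $m=0$ it asks that $h_\tau$ exceed a constant times
$d^{1+\eps}$, and no exponent below 1 will do. Already for $n=1$ this
yields
\[
\Q\big(P(j(\tau))\big)=\Q(j(\tau))\qquad
\text{whenever } h_\tau>\kappa\,(\deg P)^{1+\eps},
\]
for every nonconstant $P\in\Q[X]$. We do not know whether the factor $m+1$
in \eqref{threshold} is needed.

For $m=0$, the results from analytic number theory that we use are the
classical theorems of Siegel and Burgess. When $m>0$ and $d>1$ we also
need a few small primes that split in $K$. In that case, and only there,
we use the following theorem from the recent preprint \cite{openai}:
\begin{equation}
\label{qrh}
\text{no Dirichlet $L$-function, including $\zeta(s)$, vanishes for }
\re s>\tfrac78 .
\end{equation}
For a fixed field $K$ one can do without \eqref{qrh} by letting $\kappa$
depend on~$K$.

Many of the groups of monstrous moonshine \cite{cn} have the form
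$\Gamma_0(n)+W$, obtained by adjoining a group of Atkin--Lehner
involutions $w_e$. Here $e$ runs over a set $W$ of divisors of $n$ with
$\gcd(e,n/e)=1$, and $1\in W$. For such groups, of any genus, we compute
$S_\tau$ in Section~\ref{haupt}, where we also compare our results with
earlier work.

\begin{cor}
\label{maincor}
Assume \eqref{threshold} and suppose that $G=\Gamma_0(n)+W$. Write $\tau$
as a zero of $nAX^2+BX+C$ with $A>0$ and $\gcd(A,B,C)=1$. Then
$K(f(\tau))$ is the subfield of $H_\tau$ fixed by the Artin symbols of the
ideals
\[
[e,\,nA\tau],\qquad e\in W,\quad e\mid B,\quad \gcd(e,AC)=1.
\]
In particular, $K(f(\tau))=H_\tau$ if $G=\Gamma_0(n)$.
\end{cor}

\section{Ideals, Quadratic Forms, and Cusps}
\label{forms}

\noindent
In this section we show that many conjugates of a CM point lie near any
given cusp, and that translation by an ideal class moves most of them away
from the cusps unless the class contains an ideal of small norm. We work
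at a level $N$ that may grow with $|D|$. The letter $\eta$ denotes an
arbitrarily small positive number, on which implied constants may depend.

A finite idele $x\in\widehat K^*$ acts on the lattices in $K$, one prime
at a time. Let $x*\tau\in Y_0(N)$ be the point given by the pair
$x^{-1}[\tau,1]\supset x^{-1}[N\tau,1]$. It has the same discriminant as
$\tau$. For $N=n$ it equals $\fa*\tau$, where $\fa$ is the
$\co_\tau$-ideal locally generated by $x$. The resulting action of
$C(\co_\tau)$ on the orbit of $\tau$ is free. Indeed, if $\fa$ fixes both
lattices in \eqref{pair}, then $\fa$ and $\fa^{-1}$ are contained in
$\co_\tau$, so $\fa=\co_\tau$.

Let $\chi$ be the quadratic character of $K$. Siegel's theorem
\cite[\S21]{davenport} states that $L(1,\chi)\gg|D|^{-\eta}$. With the
class number formula it gives
\begin{equation}
\label{siegel}
|D|^{1/2-\eta}\ll h_\tau\ll_n|D|^{1/2+\eta}.
\end{equation}
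Burgess's bound (\cite{burgess}, \cite[Thm.~12.9]{ik}) states that
$L(s,\psi)\ll|s|\,k^{3/16+\eta}$ on the line $\re s=\frac12$, for $\psi$
primitive of conductor $k$. By the Phragm\'en--Lindel\"of principle,
\begin{equation}
\label{burg}
L(s,\psi)\ll|s|\,k^{3/32+\eta}\qquad\text{for }\re s=\tfrac34.
\end{equation}
We combine these two theorems to produce ideals of small norm, in the
manner of Vinogradov and Linnik \cite{vl}.

\begin{lem}
\label{many}
Let $\tau$ have discriminant $D$, with $|D|$ sufficiently large. Let
$\gamma\in\SL_2(\Z)$, $N\le|D|^{1/1000}$ and $1\le Y\le|D|^{1/50}$. There
is a set $\cz$ of points $z$ of discriminant $D$ with $2Y\le\im z\le4Y$,
distinct modulo $\Z$, such that:
\begin{enumerate}
\item for each $z\in\cz$, the image of $\gamma z$ in $Y_0(N)$ has the form
$x*\tau$;
\item $\#\cz\gg|D|^{1/2-\eta}/(N^3Y)$;
\item only $O(|D|^\eta)$ points of $\cz$ have any given imaginary part.
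\end{enumerate}
\end{lem}

\begin{proof}
Put $N'=2N$. Write $\tau=\gamma\tau_1$ with
$\tau_1=\frac{-b+\sqrt D}{2a}$, where $F=(a,b,c)$ is a primitive form of
discriminant $D$. We may replace $\tau_1$ by a $\Gamma(N')$-equivalent
point, and so replace $a$ by $F(1,v)$ for any $v\equiv0\bmod N'$.
Since $F$ is primitive, the greatest common divisor of $F(1,0)$, $F(1,N')$
and $F(1,-N')$ divides $2N'^2$. Also, $F(1,v)$ does not vanish for all $v$
modulo an odd prime. By the Chinese remainder theorem we may thus assume
that
\[
a=a_0a_1,\qquad a_0\mid 2N'^2,\qquad \gcd(a_1,N'D)=1.
\]

Let $r\equiv a_1\bmod N'$ be positive and prime to $D$. For each square
root of $D$ modulo $r$, choose a representative $b'$ with
$b'\equiv b\bmod 2a_0N'$. Then $b'^2-D\equiv4ac\bmod 4a_0N'$, so
$c'=(b'^2-D)/(4a_0r)$ is an integer congruent to $c$ modulo $N'$. The form
$(a_0r,b',c')$ is congruent to $F$ modulo $N'$ and has $\gcd(r,b')=1$, so
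it is primitive. Its zero is
\begin{equation}
\label{zdef}
z=\frac{-b'+\sqrt D}{2a_0r}=\frac{a_1}{r}\,\tau_1+\frac{b-b'}{2a_0r}.
\end{equation}
At a prime $p\mid N'$, this shows that $(z,1)$ and $(\tau_1,1)$ are bases
of the same $\Z_p$-lattice and are congruent modulo $N'$. The same is true
after applying $\gamma$ to both bases. As $[z,1]$ and $[\tau_1,1]$ are
invertible ideals of one order, they are locally principal. Hence there is
an idele $x$ with $x^{-1}[\tau_1,1]=[z,1]$ and $x_p=1$ for all $p\mid N'$.
It satisfies $x*\tau=\gamma z$ in $Y_0(N)$.

Put $T=\sqrt{|D|}/(8a_0Y)$, so that $T\gg|D|^{0.47}$, and let $\cz$
consist of the points \eqref{zdef} with $T\le r\le2T$. They have the
required imaginary parts, they are distinct modulo $\Z$, and (1) holds.
Each $r$ contributes
\[
\varrho(r)=\prod_{p\mid r}(1+\chi(p))\ll|D|^\eta
\]
points, which is (3).

To prove (2), put $\varrho(r)=0$ if $\gcd(r,N'D)>1$. Fix a nonzero smooth
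function $0\le w\le1$ supported in $[1,2]$, with Mellin transform
$\widetilde w$. Then
\[
\#\cz\ge\sum_{r\equiv a_1\,(N')}\varrho(r)w(r/T)
=\frac1{\varphi(N')}\sum_{\psi\bmod N'}\frac{\overline{\psi(a_1)}}{2\pi i}
\int_{(2)}Z(s,\psi)\widetilde w(s)T^s\,ds,
\]
where
\[
Z(s,\psi)=\sum_r\frac{\varrho(r)\psi(r)}{r^s}
=\prod_{p\nmid N'D}\frac{1+\chi\psi(p)p^{-s}}{1-\psi(p)p^{-s}}.
\]
This is $L(s,\psi)L(s,\chi\psi)/L(2s,\psi^2)$ with the Euler factors at
$p\mid N'D$ removed. For $\re s\ge\frac34$, the product of these factors
and its inverse are $O(|D|^\eta)$. We move the contour to $\re s=\frac34$.
By \eqref{burg}, each new integral is
\[
O\big(T^{3/4}(N^2|D|)^{1/10}\big)=O\big(T|D|^{-1/100}\big).
\]
We cross a pole, at $s=1$, only if $\psi$ or $\chi\psi$ is principal. In
the first case the residue is positive and $\gg T|D|^{-\eta}$ by Siegel's
theorem. In the second case $\psi(r)=1$ whenever $\varrho(r)\ne0$. This
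applies to $r=a_1$, since $D\equiv b^2\bmod a_1$, so the contribution is
the same as in the first case. Hence $\#\cz\gg T|D|^{-\eta}/N$, and (2)
follows.
\end{proof}

\begin{lem}
\label{few}
Let $\fb$ be an invertible integral ideal of the order of discriminant
$D$, of least norm $\ell$ in its class, and let $Y\ge1$. Consider the
points $z$ of discriminant $D$ with $\im z\ge Y$ for which $\fb[z,1]$ is
homothetic to a lattice $[z',1]$ with $\im z'\ge Y$. The number of
different imaginary parts of these points is
\[
O\Big(\frac{|D|^{1/2+\eta}}{Y}\Big(\frac1Y+\frac1{\sqrt\ell}\Big)\Big).
\]
\end{lem}

\begin{proof}
Write $\im z=\sqrt{|D|}/(2a)$ and $\im z'=\sqrt{|D|}/(2a')$. Then
$\fa=a[z,1]$ and $\fa'=a'[z',1]$ are invertible integral ideals of norms
$a$ and $a'$, and $\overline\fa\fa'$ is in the class of $\fb$. By
\cite[Thm.~7.7]{cox}, the integer $aa'\le T=|D|/(4Y^2)$ is represented by
the reduced form $F=(\ell,b,c)$ of this class. There is nothing to prove
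if $T<\ell$. Otherwise, the identity
$4\ell F(u,v)=(2\ell u+bv)^2+|D|v^2$ shows that the number of solutions of
$F(u,v)\le T$ is
\[
\ll\sqrt{T/\ell}\,\Big(1+\sqrt{\ell T/|D|}\Big)
=\sqrt{T/\ell}+T/\sqrt{|D|}.
\]
Each positive value of $F$ up to $T$ has $O(|D|^\eta)$ divisors $a$.
\end{proof}

\section{Growth and Poles of Modular Functions}
\label{growth}

\noindent
The modular functions in this section may have complex coefficients. For a
$\Gamma_0(N)$-modular function $g$, we write $\deg g$ for its degree on
$X_0(N)$. The \emph{height} of $z\in\fh$ is the maximum of $\im\gamma z$
over $\gamma\in\SL_2(\Z)$. It equals $\im z$ when $\im z\ge1$.

We first show that a function holomorphic on $\fh$ distinguishes most CM
points near a suitable cusp from all points of smaller height. This rests
on a classical minimum modulus estimate.

\begin{lem}
\label{minmod}
Let $\phi$ be holomorphic on the unit disc, with $\phi(0)=1$ and
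$\log|\phi|\le\lambda$. If $|z|\le\frac14$ and $z$ is at distance at least
$\delta\in(0,\frac12]$ from all zeros of $\phi$, then
$\log|\phi(z)|\ge-4\lambda\log_2(1/\delta)$.
\end{lem}

\begin{proof}
Let $\Pi$ be the Blaschke product formed with the $t$ zeros of $\phi$ of
absolute value at most $\frac12$. The function $u=\lambda-\log|\phi/\Pi|$
is nonnegative, and it is harmonic on the disc of radius $\frac12$. From
$u(0)\le\lambda-t\log2$ we get $t\le\lambda/\log2$, and Harnack's
inequality gives $u(z)\le3\lambda$. Since $|\Pi(z)|\ge(\delta/2)^t$, we
find $\log|\phi(z)|\ge-2\lambda-\lambda\log_2(2/\delta)$.
\end{proof}

\begin{lem}
\label{separate}
Fix $0<\theta\le\frac1{100}$, let $|D|$ be sufficiently large in terms of
$\theta$, and put $R=|D|^\theta$. Let $N\le R^{1/10}$, and let $g$ be a
nonconstant $\Gamma_0(N)$-modular function, holomorphic on $\fh$, with
$\deg g\le|D|$. Then there are $Y\in[R,R^2]$ and $\gamma\in\SL_2(\Z)$ with
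the following property. For all $z$ of discriminant $D$ with
$2Y\le\im z\le4Y$, apart from at most $\deg g$ classes modulo $\Z$, the
value $g(\gamma z)$ is not taken by $g$ at any point of height at
most~$Y$.
\end{lem}

\begin{proof}
Subtracting a constant, we may assume $g(i)=0$. For $\gamma\in\SL_2(\Z)$
there are at most $N^2$ different functions $g\circ\gamma$, each of period
$N$. Put
\[
M_\gamma(y)=\max_{\im z=y}\log|g(\gamma z)|,\qquad
M(y)=\max_\gamma M_\gamma(y),
\]
and $\Phi(y)=M(y)-M(1)$. These functions are convex by Hadamard's three
circles theorem. For $y\ge1$ the points of height at most $y$ form a
compact connected subset $\Omega_y$ of $Y_0(N)$, and $M(y)$ is the maximum
of $\log|g|$ on $\Omega_y$ by the maximum principle. We claim that
\begin{equation}
\label{phibounds}
1\le\Phi(R)\le\Phi(8R^2)\le|D|^2.
\end{equation}
The last inequality holds because $M$ has slope at most $2\pi\deg g$ at
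infinity, and hence everywhere.

For the first inequality, scale $g$ so that $M(R)=0$, and put
$y_0=(R+1)/2$. Each $g\circ\gamma$ is bounded by 1 for $1\le\im z\le R$.
By Cauchy's estimates, on the line $\im z=y_0$ it differs from its
constant Fourier coefficient by at most
$\rho=2\sum_{k\ge1}e^{-\pi k(R-1)/N}$. As $g$ is an open map, the boundary
of $g(\Omega_{y_0})$ is covered by $N^2$ discs of radius $\rho$. A line
that meets $g(\Omega_{y_0})$ meets its boundary. So the projections of
$g(\Omega_{y_0})$ on the two axes, which are intervals containing 0, have
length at most $2N^2\rho$. Thus $M(1)\le\log(4N^2\rho)\le-1$, as claimed.

Now consider the numbers $Y=8^kR$ in $[R,R^2]$. There are at least
$\log_8R$ of them, and by \eqref{phibounds} the product of the ratios
$\Phi(8Y)/\Phi(Y)$ is at most $|D|^2$. So one of them satisfies
\[
\Phi(8Y)\le8^{2/\theta}\,\Phi(Y).
\]
Fix this $Y$, choose $\gamma$ with $M_\gamma(Y)=M(Y)$, and put
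$\mu=\Phi(Y)/Y>0$. Since $M_\gamma(1)\le M(1)$, the slope of $M_\gamma$
is at least $\mu$ on $[Y,\infty)$. On $[Y,5Y]$ it is at most
\[
\frac{M_\gamma(8Y)-M_\gamma(5Y)}{3Y}\le\frac{\Phi(8Y)}{3Y}
\le8^{2/\theta}\mu.
\]

Let $y=\im z\in[2Y,4Y]$, and suppose that $z$ is at distance at least
$1/|D|$ from the zeros of $g\circ\gamma$. Choose $z_0$ with $\im z_0=y$,
$|z-z_0|\le N$ and $\log|g(\gamma z_0)|=M_\gamma(y)$. On the disc of
radius $4N$ about $z_0$ we have
$\log|g\circ\gamma|\le M_\gamma(y)+O_\theta(\mu N)$. Since
$M_\gamma(y)\ge M(Y)+\mu Y$, Lemma~\ref{minmod} gives
\[
\log|g(\gamma z)|\ge M(Y)+\mu Y-O_\theta(\mu N\log|D|)>M(Y).
\]
So $g$ does not take the value $g(\gamma z)$ on $\Omega_Y$.

It remains to count the points of discriminant $D$ within $1/|D|$ of a
zero. The zeros of $g\circ\gamma$ with imaginary part greater than 1 lie
in at most $\deg g$ classes modulo $\Z$. If $z\ne z'$ have imaginary part
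at least 1 and belong to forms $(a,b,c)$ and $(a',b',c')$ of discriminant
$D$, then
\[
|z-z'|^2=\frac{2ac'+2a'c-bb'+D}{2aa'}\ge\frac1{2aa'}\ge\frac2{|D|}.
\]
Hence each class of zeros excludes at most one class of points $z$.
\end{proof}
\noindent
To apply this to a function $f$ with poles in $\fh$, we build a
holomorphic function out of several functions $f(ez)$.

\begin{lem}
\label{poles}
Let $f$ be a nonconstant function of degree $d_0$ on $X_0(n)$ with $m_0$
poles on $Y_0(n)$. Let $p_1,\dots,p_5$ be distinct primes not dividing
$n$, and assume $p_5>9\fg$, where $\fg$ is the genus of
$X_0(np_1p_2p_3p_4)$. Put $P=p_1\cdots p_5$. Then there is a nonconstant
$\Gamma_0(nP)$-modular function $g$, holomorphic on $\fh$, with
\[
\deg g\ll P^2d_0(m_0+1),
\]
such that $g(z)=g(z')$ whenever $z,z'\in\fh$ satisfy
$f(ez)=f(ez')\ne\infty$ for all $e\mid P$.
\end{lem}

\begin{proof}
Put $P_0=p_1p_2p_3p_4$, and let $\cc_0$ be the smooth projective curve
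whose function field is generated by the $f(ez)$ with $e\mid P_0$. For
$e\mid P_0/p_i$, the Atkin--Lehner involution $w_{p_i}$ of $X_0(nP_0)$
interchanges $f(ez)$ and $f(p_iez)$. These sixteen functions have distinct
$q$-expansions, so $(\Z/2\Z)^4$ acts faithfully on $\cc_0$. An elementary
abelian 2-group of automorphisms has rank at most 2 in genus 0 and at most
3 in genus 1. Hence $\cc_0$ has genus $\fg_0\ge2$.

By Riemann--Roch there is a nonconstant function $u$ on $\cc_0$, of degree
at most $\fg_0+1$, whose only pole is the image of the cusp $\infty$. If
$\nu_0$ is the degree of $X_0(nP_0)\to\cc_0$, the Riemann--Hurwitz formula
shows that the degree of $u$ on $X_0(nP_0)$ is at most
\[
\nu_0(\fg_0+1)\le3\nu_0(\fg_0-1)\le3\fg.
\]
As a function on $\fh$, therefore, $u$ has no pole of order greater
than~$9\fg$.

Next let $E$ be the field generated by all $f(ez)$ with $e\mid P$. Let
$\cc$ be its curve, $\fg_1$ the genus of $\cc$, $\nu$ the degree of
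$X_0(nP)\to\cc$, and $Q\in\cc$ the image of $\infty$. We claim that only
cusps lie above $Q$. Both $u(z)$ and $u(p_5z)$ belong to $E$ and have a
pole at $Q$, and the $q$-expansions show that the orders are in the ratio
$1:p_5$. If $z_0\in\fh$ were above $Q$, the orders at $z_0$ would be in
the same ratio. Then $u$ would have a pole of order at least $p_5>9\fg$ at
$p_5z_0$, which proves the claim.

A general linear combination $f_1$ of the $f(ez)$ is nonconstant and
satisfies $E=\C(f,f_1)$. On $X_0(nP)$, both $f$ and $f_1$ have degree at
most $d_1$ and at most $m_1$ poles outside the cusps, for integers
$d_1\ll Pd_0$ and $m_1\ll Pm_0$. Put
\[
k=2m_1+1,\qquad s=[E:\C(f)],\qquad t=[E:\C(f_1)].
\]

First suppose that $s>k$. Then the $(k+1)^2$ monomials $f^if_1^{\,j}$ with
$0\le i,j\le k$ are linearly independent. Being holomorphic on $\fh$
imposes at most $2km_1=k(k-1)$ linear conditions on their span. So the
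span contains a nonconstant $g$ holomorphic on $\fh$, and
$\deg g\le2kd_1$.

Now suppose that $s\le k$. The pair $(f,f_1)$ maps $\cc$ birationally onto
a curve in $\PP^1\times\PP^1$ of arithmetic genus $(s-1)(t-1)$. A point of
this curve with $r$ branches lowers the genus by at least $r-1$. So it
takes at most $(s-1)(t-1)-\fg_1$ linear conditions to make a regular
function on $\cc\setminus\{Q\}$ constant on each fiber of $(f,f_1)$. The
regular functions with a pole of order at most $st$ at $Q$ form a space of
dimension at least $st+1-\fg_1$. Those that satisfy the conditions form a
subspace of dimension at least $s+t\ge2$, and we take $g$ to be a
nonconstant element of it. By the claim $g$ is holomorphic on $\fh$, and
$\deg g\le\nu st\le kd_1$.

In both cases $g(z)$ is determined by $f(z)$ and $f_1(z)$ when these are
finite, which gives the last assertion.
\end{proof}

\section{Proof of the Main Theorem}
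\label{mainproof}

\noindent
We begin with part (1), using Shimura's reciprocity law as in \cite{cms}.
The group $\GL_2(\widehat\Q)$ acts from the right on the field of modular
functions with cyclotomic coefficients, and $\alpha\in\GL_2^+(\Q)$ acts by
$f^\alpha=f\circ\alpha$. Define $g_\tau:\widehat K^*\to\GL_2(\widehat\Q)$
by $g_\tau(x)\binom\tau1=\binom{x\tau}{x}$. The law
\cite[Thm.~6.31]{shimura} states that $f(\tau)$ is abelian over $K$ and
that the Artin symbol $\sigma_x$ of $x$ sends it to
$f^{g_\tau(x^{-1})}(\tau)$.

Our function $f$ is fixed by the group $U\subset\GL_2(\widehat\Z)$ of
matrices that are upper triangular modulo $n$. As
$\GL_2(\widehat\Q)=U\cdot\GL_2^+(\Q)$, we can write
\begin{equation}
\label{decomp}
g_\tau(x^{-1})=u\alpha,\qquad u\in U,\quad\alpha\in\GL_2^+(\Q).
\end{equation}
If $\alpha\binom\tau1=\binom{\omega_1}{\omega_2}$, then $x^{-1}$ maps the
pair \eqref{pair} to $[\omega_1,\omega_2]\supset[n\omega_1,\omega_2]$.
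Hence $x*\tau=\alpha\tau$, and
\begin{equation}
\label{action}
\sigma_x(f(\tau))=f(x*\tau).
\end{equation}
The subgroup $\widehat\co_\tau^{\,*}$, which corresponds to $H_\tau$,
fixes the pair \eqref{pair}. This proves~(1).

We also need that
\begin{equation}
\label{equiv}
\tau'\in G\tau\quad\Longrightarrow\quad x*\tau'\in G(x*\tau).
\end{equation}
To see this, let $\tau'=\beta\tau$ with $\beta\in\GL_2^+(\Q)$ fixing $f$,
and write $g_{\tau'}(x^{-1})=u'\alpha'$ as in \eqref{decomp}. Since
$g_{\tau'}=\beta g_\tau\beta^{-1}$, the rational matrix
$\alpha'\beta\alpha^{-1}$ equals $u'^{-1}\beta u$. It therefore fixes $f$,
and it maps $\alpha\tau$ to $\alpha'\tau'$. It follows from \eqref{equiv}
that $S_\tau$ is a group.

The rest of the theorem comes from the following statement.

\begin{prop}
\label{key}
Assume \eqref{threshold}, with $\kappa$ sufficiently large. If $\tau'$ has
the same discriminant $D$ as $\tau$ and $f(\tau')=f(\tau)$, then
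$\tau'\in G\tau$.
\end{prop}

\begin{proof}
This is clear for $d=1$, so let $d\ge2$. We may assume $\eps\le1$. Implied
constants may now depend on $n$ and $\eps$. The degree $d_0$ of $f$ on
$X_0(n)$ and its number $m_0$ of poles on $Y_0(n)$ satisfy $d_0\ll d$ and
$m_0\ll m$. Put $\theta=\eps/100$ and $R=|D|^\theta$. By \eqref{threshold}
and \eqref{siegel}, a large value of $\kappa$ makes $|D|$ as large as we
wish and ensures that
\begin{equation}
\label{small}
d_0(m_0+1)\le|D|^{1/2}R^{-4}.
\end{equation}
By \eqref{action} we have
\begin{equation}
\label{fall}
f(x*\tau)=f(x*\tau')\ne\infty\qquad\text{for all }x\in\widehat K^*.
\end{equation}

Our first step is to find a level $N\le R^{1/10}$ and a nonconstant
$\Gamma_0(N)$-modular function $g$, holomorphic on $\fh$, such that
\begin{equation}
\label{gall}
\deg g\le|D|^{1/2}R^{-3},\qquad
g(x*\tau)=g(x*\tau')\quad\text{for all }x\in\widehat K^*.
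\end{equation}
Here the ideles act on $Y_0(N)$, and we allow $\tau$ and $\tau'$ to be
changed within their $\Gamma_0(n)$-orbits. If $m=0$, we take $N=n$ and
$g=f$.

If $m>0$, put $\xi=R^{1/100}$. By \eqref{qrh} and the explicit formula
\cite[\S\S17, 19]{davenport},
\[
\sum_{y<p\le2y}(1+\chi(p))\log p=y+O\big(y^{7/8}\log^2(y|D|)\big)
\qquad\text{for }y\ge2.
\]
Only $O(\log|D|)$ primes divide $nD$. So we can choose distinct primes
$p_1,\dots,p_4\in(\xi,2\xi]$ and $p_5\in(\xi^5,2\xi^5]$ that split in $K$
and do not divide $nD$. (For fixed $K$, the prime number theorem for
arithmetic progressions is enough here.) The genus in Lemma~\ref{poles} is
$O(\xi^4)$, so that lemma applies. It gives a function $g$ of level
$N=nP\le32n\xi^9\le R^{1/10}$, and \eqref{small} yields the bound on
$\deg g$ in \eqref{gall}.

For $e\mid P$, let $\pi_e$ be the idele with component
$(p^{-1},1)\in\Q_p\times\Q_p=K\otimes\Q_p$ at the primes $p\mid e$ and
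component 1 elsewhere. The quotient of $[\tau,1]$ by $\pi_P^{-1}[n\tau,1]$
is cyclic of order $N$. Changing $\tau$ within its $\Gamma_0(n)$-orbit, we
may thus assume that $\pi_P^{-1}[n\tau,1]=[N\tau,1]$, and likewise for
$\tau'$. The lattices between $[\tau,1]$ and $[N\tau,1]$ are determined by
their index. So if $z$ represents $x*\tau\in Y_0(N)$, then $ez$ represents
$(x\pi_e)*\tau\in Y_0(n)$. The same holds for $\tau'$. Now \eqref{fall}
and Lemma~\ref{poles} give the equality in \eqref{gall}.

Our second step is to show that $\tau$ and $\tau'$ are linked by an
isogeny of small degree. Let $\fb$ be an invertible integral ideal of the
order of discriminant $D$, of least norm $\ell$, such that $\fb[\tau,1]$
is homothetic to $[\tau',1]$. Take $Y$ and $\gamma$ from
Lemma~\ref{separate}, and then $\cz$ from Lemma~\ref{many}. We have
\[
\#\cz\gg\frac{|D|^{1/2-\eta}}{YR^{3/10}}.
\]
As $Y\le R^2$, this and \eqref{gall} show that at least half of the points
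$z\in\cz$ are not among the exceptions of Lemma~\ref{separate}. For such a
point write $\gamma z=x*\tau$. Then $g(x*\tau')=g(\gamma z)$, so $x*\tau'$
has height greater than $Y$. Its lattice $x^{-1}[\tau',1]$ is homothetic
to $\fb[z,1]$. Lemma~\ref{few} and Lemma~\ref{many}(3) therefore give
\[
\#\cz\ll\frac{|D|^{1/2+2\eta}}{Y}\Big(\frac1R+\frac1{\sqrt\ell}\Big).
\]
For small $\eta$ and large $|D|$, the two bounds force $\ell\le R$.

Finally, suppose that $\tau'\notin G\tau$. We return to level $n$. Let
$z\in\fh$ represent one of the $h_\tau$ points $x*\tau\in Y_0(n)$. As
$\fb[z,1]$ has index $\ell$ in $[z,1]$, the point $x*\tau'$ is represented
by $\beta z$ for an integral matrix $\beta$ of determinant $\ell$. By
\eqref{equiv}, applied to $x^{-1}$, this matrix does not represent an
element of $G$. So $f-f\circ\beta$ is a nonzero function, and it vanishes
at $z$ by \eqref{fall}.

There are $O(\ell^2)$ cosets $\Gamma_0(n)\beta$ of such matrices, and each
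$f\circ\beta$ is a function on $X(n\ell)$. Let $\nu$ be the degree of
$X(n\ell)\to X_0(n)$. The map $X(n\ell)\to X_0(n)$ induced by $\beta$ also
has degree $\nu$, as one sees by comparing hyperbolic areas. So each
nonzero $f-f\circ\beta$ has at most $2\nu d_0$ zeros on $X(n\ell)$. Every
point of $Y_0(n)$ has at least $\nu/3$ preimages, and we conclude from
\eqref{small} that
\[
h_\tau\ll\ell^2d_0\le|D|^{1/2}R^{-2}.
\]
This contradicts \eqref{siegel}.
\end{proof}
\noindent
By part (1) and Proposition~\ref{key}, the automorphism $\sigma_\fa$ fixes
$f(\tau)$ if and only if $\fa*\tau\in G\tau$. This is part (2).

For part (3), let $\sigma$ be an automorphism of $\overline\Q$ fixing
$f(\tau)$. A $\Gamma_0(n)$-modular function $\tilde f$ with rational
$q$-expansion satisfies
$\overline{\tilde f(\tau)}=\tilde f(-\overline\tau)$. By \eqref{action}
there is thus a point $\tau'$ of discriminant $D$, of the form $x*\tau$ or
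$x*(-\overline\tau)$, such that $\sigma(\tilde f(\tau))=\tilde f(\tau')$
for all such $\tilde f$ finite at $\tau$. Taking $\tilde f=f$ gives
$\tau'\in G\tau$ by Proposition~\ref{key}. Hence $\sigma$ fixes
$\tilde f(\tau)$ whenever $\tilde f$ is $G$-invariant, and
Theorem~\ref{mainthm} is proved.

\section{Principal moduli and functions of higher degree}
\label{haupt}

\noindent
Recall that $w_e$ is represented by any integral matrix of determinant $e$
whose diagonal entries are divisible by $e$ and whose lower left entry is
divisible by $n$. The coset $Uw_e$ consists of the matrices over
$\widehat\Z$ with the same divisibilities and with determinant in
$e\widehat\Z^*$.

\begin{proof}[Proof of Corollary \ref{maincor}]
Put $\omega=nA\tau$, so that $\co_\tau=\Z[\omega]$. The stabilizer of
$\tau$ in $\GL_2^+(\Q)$ is $g_\tau(K^*)$. By \eqref{decomp}, then,
$S_\tau$ consists of the classes of the ideles $x$ with
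$g_\tau(x^{-1})\in Uw_e$ for some $e\in W$. For $x^{-1}=s+t\omega$ we have
\[
g_\tau(x^{-1})=\begin{pmatrix}s-tB&-tC\\ tnA&s\end{pmatrix},
\]
with determinant $s(s-tB)+t^2nAC$. As $\gcd(A,B,C)=1$, this matrix can lie
in $Uw_e$ only if $s,t\in\widehat\Z$. At a prime $p\nmid e$, the
condition says that $x_p$ is a unit of $\co_\tau\otimes\Z_p$. At a prime
$p\mid e$, it says that $s$ and $tB$ lie in $e\Z_p$ and that $tAC$ is a
unit. So $x$ exists if and only if $e\mid B$ and $\gcd(e,AC)=1$. In that
case $x^{-1}$ lies locally in the ideal $[e,\omega]$ of index $e$ and has
norm in $e\widehat\Z^*$, so it generates this ideal locally. Thus the
ideals $[e,\omega]$ represent the inverses of the elements of the group
$S_\tau$, and Theorem~\ref{mainthm} applies.
\end{proof}
\noindent
At the elliptic points of \cite{cms} one has $[n\tau,1]=\sqrt{-n}\,[\tau,1]$,
so the pair \eqref{pair} is determined by its first lattice and part (1)
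becomes \cite[Thm.~1.1]{cms}. These points also satisfy
$\Gamma_0(n)^\dagger\tau=\Gamma_0(n)\tau$. Hence $S_\tau$ is trivial for
both groups, and the case $d=1$ of part (2) gives \cite[Cor.~1.2]{cms}.

For an example with $S_\tau\ne1$, take $n=14$, $W=\{1,2,7,14\}$ and
$\tau=\sqrt{-14}/14$. The class group of $\Z[\sqrt{-14}]$ is cyclic of
order 4, and $S_\tau$ is generated by the class of $[2,\sqrt{-14}]$, which
has order 2. The value of a principal modulus therefore generates the
genus field $K(\sqrt2)$. This agrees with the factor $y^2-6y-23$ computed
for this level in \cite{jst}.

We next check that the exponent in \eqref{threshold} is optimal for $m=0$.
Let $h=[\Q(j(\tau)):\Q]$. Every element of $\Q(j(\tau))$ can be written as
$P(j(\tau))$ with $P\in\Q[X]$ of degree exactly $h$. The function $f=P(j)$
is $\Gamma_0(n)$-modular for every $n$. Since $\PSL_2(\Z)$ is a maximal
discrete group, $f$ has $G=\PSL_2(\Z)$, $m=0$ and $d=h\le h_\tau$. Thus
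$f(\tau)$ can generate any subfield of $\Q(j(\tau))$ when $d=h$. As $h$ is
unbounded, (2) and (3) become false if $1+\eps$ is replaced by a number
less than~1.

Most earlier results on the fields $K(f(\tau))$ concern particular
functions. Besides \cite{cms}, principal moduli are treated by Chen and
Yui \cite{cy}, who found the order $\co_\tau$ in the case of
$\Gamma_0(n)$, by Koo and Shin \cite{ks}, and by Jorgenson, Smajlovi\'c
and Then \cite{jst}. The last authors also consider generators for certain
groups of genus one \cite{jst2}. For squarefree $n$, the comparison of
Atkin--Lehner involutions with Artin symbols is due to Gonz\'alez and
Rotger \cite[\S5]{gr}; see also \cite{ahs}. For powers of $j$, see
\cite[Lemma~2.1]{lr}.

For general $f$, Proposition~\ref{key} is a statement about CM points on
the curve $f(z)=f(z')$. Andr\'e's theorem \cite{andre} implies that it
fails at only finitely many points for each $f$. The effective versions of
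K\"uhne \cite{kuhne} and of Bilu, Masser and Zannier \cite{bmz} give
bounds that depend on the coefficients of $f$. The idea of moving a
conjugate into the cusp comes from these papers. A bound depending only on
$n$ and $d$ follows from the work of Pila \cite{pila}, and Binyamini
\cite{binyamini} made it effective outside one field $K$. Our use of small
split primes is taken from Edixhoven \cite{edixhoven}. His argument
intersects the curve with its image under a Hecke correspondence and gives
$h_\tau\ll d^2p^2$, where $p$ is a split prime larger than the degree.
With \eqref{qrh} this leads to the threshold $d^{4+\eps}$, whereas
\eqref{threshold} ranges from $d^{1+\eps}$ to $d^{2+\eps}$.
Lemma~\ref{few} is an elementary substitute, in the cusp, for the mixing
conjecture of Michel and Venkatesh studied in \cite{khayutin,kim}.

To get below $d^2$ one has to use the special shape of the curve, since a
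curve of bidegree $(d,d)$ can be passed through any $d^2$ points. The
corresponding improvement for roots of unity is in fact false. Let
$p\equiv1\bmod3$ be prime and let $t$ have order 3 modulo $p$. There is a
nonzero pair $(u,v)$ with $v\equiv tu\bmod p$ and $|u|,|v|\le\sqrt p$. The
Laurent polynomial $X^u+X^v+X^{-u-v}$ has degree $O(\sqrt p)$, and yet its
value at $\zeta_p$ is fixed by $\zeta_p\mapsto\zeta_p^t$.

Two questions remain open. We have not been able to remove the factor
$m+1$ from \eqref{threshold}, which enters only through
Lemma~\ref{poles}. And even for $m=0$, we do not know whether
$h_\tau>\kappa d$ is enough.

\end{document}
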